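# Flat ring spectra and Adams' condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a homotopy commutative ring spectrum $E$ such that $E_*E$ is free over $E_*$ but $E$ is not of Adams type. Structured versions answer a question of Burklund, Levy and Pstrągowski. In contrast, every connective flat homotopy commutative ring spectrum is of Adams type. We also settle Pstrągowski's question whether flat replacements always exist. Commutative ones can fail to exist at the prime 2, while $\mathbb E_1$ ones always exist.

## 1. Introduction

A *ring spectrum* is a monoid in the stable homotopy category, and *commutative* means homotopy commutative. For a ring spectrum $E$, let $\mathcal P_E$ be the class of finite spectra $P$ with $E_*P$ finitely generated projective. Let $\mathcal L_E$ be the class of filtered colimits of objects of $\mathcal P_E$. One calls $E$ *flat* if $E_*E$ is a flat left $E_*$-module, and *of Adams type* if $E\in\mathcal L_E$.

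Adams type implies flat. Flatness is what makes $E_*X$ a comodule over a Hopf algebroid. The stronger condition is the standing hypothesis for the modified Adams spectral sequence [D], Goerss–Hopkins obstruction theory [GH] and synthetic spectra [P]. Two questions arise.

**Is every flat ring spectrum of Adams type?** Adams verified his condition for $S$, $H\mathbb F_p$, $MO$, $MU$, $MSp$, $KU$ and $KO$ [A, III.13.4]. It passes to Landweber exact theories [H, 1.4.9]. Flat Hopf algebroids with too few dualizable comodules occur in algebraic geometry, through non-torsion $\mathbb G_m$-gerbes [EHKV]. To my knowledge, none was known to come from a ring spectrum. Burklund, Levy and Pstrągowski list the question as open even when the sphere is replaced by an arbitrary base $\mathbb E_1$-ring [BLP, Question 1].

**Can every ring spectrum be replaced by one of Adams type?** For commutative $E$, call a multiplicative homology theory $E'$ a *replacement* of $E$ if:

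- (R1) $E'\in\mathcal L_E$.
- (R2) $\mathcal P_E\subseteq\mathcal P_{E'}$, and a map in $\mathcal P_E$ is $E_*$-surjective if and only if it is $E'_*$-surjective.

Schäppi's *flat replacements* are commutative replacements in this sense [Sc, Theorem 2.3.5 and its proof]. Pstrągowski observed that $MU$ is a flat replacement of $H\mathbb Z$ and asked for a general existence theorem. The best previous result is Schäppi's: one exists if $2$ is invertible in $E_*$ and $E_*$ has no nontrivial idempotents [Sc, Theorem 4.3.8].

We answer both questions.

**Theorem A.** *Let $p\ge7$ be prime.*

1. *There is a commutative $E(2)$-local ring spectrum $E$ with $E_*E$ free over $E_*$ which is not of Adams type. In fact $E_*E$ is not a quotient of a direct sum of comodules that are finitely generated projective over $E_*$.*
2. *There is an $\mathbb E_1$-ring spectrum $J$ with $J_*J$ projective over $J_*$ which is not of Adams type.*
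3. *There is a map of $\mathbb E_\infty$-rings $R\to B$ such that $\pi_*(B\otimes_RB)$ is free over $\pi_*B$, but $B$ is not a filtered colimit of perfect $R$-modules $P$ with $\pi_*(B\otimes_RP)$ projective.*

**Theorem B.** *Let $E$ be a connective commutative ring spectrum. Every bounded below spectrum $Y$ with $E_*Y$ flat lies in $\mathcal L_E$. In particular, $E$ is flat if and only if it is of Adams type.*

Theorem B has no finite type hypothesis. It is a relative form of Lazard's theorem, and gives a positive answer to [BLP, Question 3] in this setting.

**Theorem C.** *There is a commutative ring spectrum $E$, with $E_*$ even and without nontrivial idempotents, which has no commutative replacement, even if the ring axioms are only required up to phantom maps.*

**Theorem D.**

1. *Every commutative ring spectrum $E$ has a replacement $E'$ which is an $\mathbb E_1$-ring and satisfies $\mathcal P_{E'}=\mathcal P_E$.*
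2. *Every $\mathbb E_1$-ring has the same Adams resolutions as some $\mathbb E_1$-ring of Adams type.*

The rings in Theorem D have noncommutative coefficients. I do not know whether Theorem A(1) holds for $p<7$, or for an $\mathbb E_\infty$-ring.

To prove Theorem A, we build a Hopf algebra with two derivations $a,b$ satisfying an infinite chain of relations. The relations force $a\equiv0\pmod p$ on every finite projective representation, but not on the regular one. We then realize $a,b$ as Bockstein operations and pass to spectra using Barkan's algebraicity theorem [Ba].

We use two standard facts throughout.

- $Y\in\mathcal L_E$ if and only if every map from a finite spectrum to $Y$ factors through $\mathcal P_E$. So $\mathcal L_E$ is closed under retracts, wedges and filtered colimits.
- If $E_*X$ is projective, then $E\wedge X$ is a retract of a free module, and $[X,M]=\operatorname{Hom}_{E_*}(E_*X,M_*)$ for every $E$-module spectrum $M$. Such $X$ are closed under smash products. For commutative $E$, the class $\mathcal P_E$ is closed under Spanier–Whitehead duality $D$.

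All algebra is graded and follows the Koszul sign rule.

## 2. A Hopf algebra with too few finite representations

Let $p$ be odd and let $k=(\mathbb Z/p^8)[w^{\pm1}]$, where $\ell=|w|$ is positive and even. Let $a,b$ be symbols of any prescribed odd degrees. Using graded commutators, define for $i\ge0$

$$e_i=\operatorname{ad}_b^{\ell i}(a),\qquad \rho_i=\operatorname{ad}_a^{\ell-1}(e_{i+1}^2),\qquad r_i=\rho_i-p\,w^{n_i}e_i .$$

Here $n_i=|a|+(i+2)|b|$, which makes $r_i$ homogeneous.

Call a $k$-module with operators $a,b$ *admissible* if every $r_i$ acts as zero and each element is killed by $e_i$ for all large $i$. Admissibility passes to direct sums, shifts and invariant submodules.

**Lemma 2.1.** *Let $K$ be a commutative $k/p^2$-algebra which is flat over $\mathbb Z/p^2$. Let $N$ be a finitely generated projective $K$-module with admissible $K$-linear operators $a,b$. Then $aN\subseteq pN$.*

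*Proof.* By finite generation, $e_iN=0$ for large $i$. Suppose $e_{i+1}N\subseteq pN$. Then $e_{i+1}^2=0$ on $N$, so $\rho_i=0$, so $pe_i=0$. Flatness over $\mathbb Z/p^2$ gives $e_iN\subseteq pN$. Downward induction reaches $e_0=a$. ∎

**Proposition 2.2.** *There is a graded-commutative Hopf algebra $(H,\Delta,\varepsilon)$ over $k$, free as a $k$-module, with derivations $a,b$ such that:*

1. *$\Delta a=(a\otimes1)\Delta$ and $\Delta b=(b\otimes1)\Delta$;*
2. *$H$ is admissible;*
3. *$\varepsilon(ah)=1$ for some $h\in H$.*

*Proof.* Let $F=k\langle\!\langle a,b\rangle\!\rangle$ be the free associative algebra, completed by word length. We first find a topological basis for $F$ modulo the $r_i$, by a completed form of the diamond lemma [Be].

*Leading words.* Order words of equal length lexicographically, with $a>b$. The leading word of $e_i$ is $ab^{\ell i}$. Hence the leading word of $\rho_i$ is

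$$\omega_i=a^\ell\, b^{\ell(i+1)}\,a\,b^{\ell(i+1)},$$

with coefficient $\pm1$.

Two occurrences of words $\omega_i,\omega_j$ in a word are disjoint or identical. Indeed, the only position within an occurrence of $\omega_i$ at which $a^\ell b$ can begin is the first. The length of the following run of $b$'s then determines $i$.

Call a word *reduced* if it contains no $\omega_i$. It follows that every word has a unique expression

$$z_0\,\omega_{i_1}z_1\cdots\omega_{i_s}z_s\qquad(s\ge0,\ \text{all } z_j\text{ reduced}).$$

*A basis.* Let $\Phi:F\to F$ be the $k$-linear map sending this word to $z_0r_{i_1}z_1\cdots r_{i_s}z_s$. It is well defined and continuous, because it shortens words by at most a factor $3\ell+1$.

Define $\Phi_0$ in the same way using $\rho_i$ instead of $r_i$. It preserves length and is triangular with diagonal entries $\pm1$, so it is a homeomorphism. We have $\Phi=\Phi_0+p\Phi_1$ with $\Phi_1$ continuous. Since $p$ is nilpotent, $\Phi$ is a homeomorphism too. Therefore

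$$F=\Big(\prod_{z\text{ reduced}}kz\Big)\oplus\mathfrak J,$$

where $\mathfrak J$ is the closed span of the elements $z_0r_{i_1}\cdots r_{i_s}z_s$ with $s\ge1$.

To multiply such an element on the left by a letter $t$, expand $tz_0$ in the topological basis given by $\Phi$. Every term of the resulting product again has the displayed form with $s\geq 1$. The same works on the right. So $\mathfrak J$ is a closed ideal containing the $r_i$, and $\Lambda=F/\mathfrak J$ is topologically free on the reduced words.

*The Hopf algebra.* Let $C$ be the continuous dual of $\Lambda$. It is free on the elements $z^*$ dual to reduced words. Give $C$ the coproduct dual to the opposite multiplication of $\Lambda$. Let $\Lambda$ act on $C$ by the dual of right multiplication. Then $\Delta\lambda=(\lambda\otimes1)\Delta$ for $\lambda\in\Lambda$.

Each $c\in C$ vanishes on all sufficiently long words. Thus $c$ is killed by all sufficiently long words, and $C$ is conilpotent with grouplike element $1^*$.

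Put $H=\operatorname{Sym}_k(C)/(1^*-1)$. This is a bialgebra. It is a tensor product of polynomial and exterior algebras, hence free over $k$. By conilpotence, $C\to H$ has a convolution inverse, whose multiplicative extension is an antipode.

The operators $a,b$ kill $1^*$, so they extend to derivations of $H$. Property (1) holds because it holds on generators. Graded commutators of derivations and squares of odd derivations are derivations. Hence $e_i$ and $r_i$ act as derivations, and (2) can also be checked on $C$. The one-letter word $a$ is reduced, so $h=\pm a^*$ satisfies (3). ∎

*Remark.* Theorem 4.1 of the preprint arXiv:1807.01009 asserts that an ungraded Hopf algebra which is free over its base has enough finite free comodules. That assertion is incorrect. Consider the central extension of $\mathbb G_a^2$ by $\mathbb G_m$ over $\mathbb Q[\epsilon]/\epsilon^2$ with cocycle $1+\epsilon xy'$. A nonzero finite free representation of central weight $n$ satisfies $[X,Y]=n\epsilon$, and taking traces gives $n=0$.

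## 3. Proof of Theorem A(1) and A(3)

### 3.1. The algebraic model

Let $p\ge7$, and let $LT$ be Morava $E$-theory of height 2. Put $R=\pi_*LT$ and $\Gamma=\pi_*(LT\wedge LT)$. Then $R$ is an even graded regular local ring of dimension 2, with parameters $p,v_1$ and with $v_2$ invertible. The Hopf algebroid $(R,\Gamma)$ is even and flat.

Franke's category at height $h$ is the derived category of differential comodules over the corresponding Hopf algebroid. Equivalently, it is the totalization of the derived categories of the graded rings $\pi_*LT^{\wedge(\bullet+1)}$.

**Theorem (Barkan [Ba, §1.1]).** *If $p>\frac12h^2+\frac32h+1$, the homotopy category of $E(h)$-local spectra is equivalent, as a tensor triangulated category, to the homotopy category of Franke's category.*

Let $\mathcal S$ be the homotopy category of $E(2)$-local spectra, and let $D(R)$ be the derived category of differential graded (dg) $R$-modules. Under Barkan's equivalence, the forgetful and cofree comodule functors become an adjunction

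$$U:\mathcal S\rightleftarrows D(R):G .$$

Both functors are exact and preserve sums, and $U$ is symmetric monoidal. Moreover

$$UG(M)=\Gamma\otimes_RM,\qquad G(M)\wedge X\simeq G(M\otimes^L_RUX).\tag{3.1}$$

The second formula holds for the unit $X$, hence for all $X$, since the unit generates $\mathcal S$.

A dg module whose underlying graded $R$-module is free computes derived tensor products. To see this, take the cone of a semifree resolution of it. This cone is acyclic and graded free. Its module of cycles is an arbitrarily high syzygy, hence projective, so the cone is contractible.

### 3.2. The construction

Put $x=p^2$, $y=v_1^{p^7}$ and $\mathfrak q=(x,y)$. Define

$$A=R/(x^4,y^4),\qquad m_0=x^3y^2,\qquad m_1=x^2y^3,\qquad W=(m_0,m_1)\subset A,$$
$$T=A/W,\qquad K=R/\mathfrak q .$$

Then $W^2=0$. Since $x,y$ is a regular sequence, $W/\mathfrak qW$ is free over $K$ on $m_0,m_1$. The ring $K$ is flat over $\mathbb Z/p^2$.

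From $\eta_Rv_1\equiv v_1\pmod p$ we get $\eta_Ry\equiv y\pmod{p^8}$. So the ideal $(x^4,y^4)$ is invariant, and the two units agree on $m_0,m_1$ in $\bar\Gamma=\Gamma/(x^4,y^4)$. Since $\eta_Rv_2\equiv v_2\pmod{(p,v_1)}$, they also agree on $w=v_2^{p^n}$ for some large $n$.

Apply Proposition 2.2 with this $w$, and with $|a|=-1-|m_0|$ and $|b|=-1-|m_1|$. Define

$$B=(A\otimes_kH,\ d=m_0a+m_1b),\qquad E=G(B).$$

As $W^2=0$, we have $d^2=0$. Thus $B$ is a commutative dg $R$-algebra, and $R\to B$ defines a map of $\mathbb E_\infty$-rings. The functor $G$ is lax symmetric monoidal and $E(2)$-localization is smashing, so $E$ is a commutative ring spectrum. By (3.1),

$$E_*=H_*B,\qquad E_*X=H_*(B\otimes_R^LUX)\quad(X\in\mathcal S).\tag{3.2}$$

### 3.3. Flatness

Let $\Theta$ be the exterior algebra over $\mathbb Z$ on classes $\theta_1,\theta_2$ of degrees $1$ and $|y^4|+1$.

**Lemma 3.1.** *There is a quasi-isomorphism $Q\to B$ of dg $R$-modules, with $Q$ graded free, such that $A\otimes_RQ\cong B\otimes\Theta$ as dg $A$-modules, where $\Theta$ has zero differential.*

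*Proof.* We use a matrix factorization, in the spirit of [Ei]. Lift the free $A$-module $A\otimes_kH$ to a free $R$-module $\tilde B$. Lift $a,b$ to $R$-linear operators $\tilde a,\tilde b$, and put $\lambda=x\tilde a+y\tilde b$. With $\partial_i=\partial/\partial\theta_i$, define

$$Q=\tilde B\otimes\Theta,\qquad d=x^2y^2\lambda+x^4\partial_1+y^4\partial_2-y^4\lambda^2\theta_1 .$$

The odd operator $\lambda$ anticommutes with $\theta_1,\partial_1,\partial_2$. Hence

$$d^2=x^4y^4\lambda^2-x^4y^4\lambda^2(\partial_1\theta_1+\theta_1\partial_1)=0 .$$

Let $Q_1\subset Q$ be the dg submodule not involving $\theta_2$. Then $Q$ is the cone of the injective map $y^4$ on $Q_1$, so $Q\simeq Q_1/y^4$. In turn, $Q_1/y^4$ is the cone of the injective map $x^4$ on $(\tilde B/y^4,\,x^2y^2\lambda)$. So $Q\simeq B$. Modulo $(x^4,y^4)$, only the first term of $d$ survives. ∎

**Lemma 3.2.** *In $D(R)$, the object $UE$ is a nonempty direct sum of shifts of $B$.*

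*Proof.* The two units agree on $k$, $m_0$ and $m_1$ in $\bar\Gamma$. So $UE=\Gamma\otimes_RB$ is $\bar\Gamma\otimes_kH$ with differential $\eta_L(m_0)a+\eta_L(m_1)b$. The nonzero left $A$-module $\bar\Gamma$ is flat. It is therefore free, since $A$ is graded local Artinian. A basis gives the decomposition. ∎

**Proposition 3.3.** *Both $H_*(B\otimes^L_RB)$ and $E_*E$ are free over $H_*B=E_*$.*

*Proof.* The map

$$B\otimes_AB\to B\otimes_kH,\qquad s\otimes t\mapsto(s\otimes1)\Delta t,$$

is bijective because $H$ has an antipode. By Proposition 2.2(1), it is a chain map when the last factor $H$ has zero differential. Lemma 3.1 now gives isomorphisms of dg $B$-modules

$$B\otimes_RQ\cong(B\otimes_AB)\otimes\Theta\cong B\otimes_kH\otimes\Theta .$$

The right side is a sum of shifts of $B$. The claim for $E_*E$ follows from (3.2) and Lemma 3.2. ∎

### 3.4. Bockstein operations

The counit of $H$ gives maps of dg algebras $B\to T\to K$. Let $M\in D(R)$, and suppose that $H_*(B\otimes^L_RM)$ is projective over $H_*B$. Then $B\otimes_R^LM$ is a retract of a free dg $B$-module in the derived category. Hence

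$$K_*M:=H_*(K\otimes_R^LM)=H_*(T\otimes^L_RM)/\mathfrak q=K\otimes_{H_*B}H_*(B\otimes_R^LM).\tag{3.3}$$

The exact sequence $0\to W/\mathfrak qW\to A/\mathfrak qW\to T\to0$ gives a connecting map

$$H_*(T\otimes^L_RM)\longrightarrow m_0K_*M\oplus m_1K_*M .$$

This map is $R$-linear, so by (3.3) it factors through $K_*M$. Its two components are $K$-linear operators $a,b$ on $K_*M$, natural in such $M$.

For $M=B$, compute with the resolution $Q$. This gives

$$K_*B=K\otimes_kH\otimes\Theta,$$

with $a,b$ acting by the given derivations of $H$. So $K_*B$ is admissible, and $aK_*B\not\subseteq pK_*B$ by Proposition 2.2(3).

For $X\in\mathcal S$ with $E_*X$ projective, write $K_*X=K_*UX=K\otimes_{E_*}E_*X$. Lemma 3.2 gives:

$$K_*X\text{ is admissible if }X\text{ is a wedge of suspensions of }E;\qquad aK_*E\not\subseteq pK_*E.\tag{3.4}$$

### 3.5. Failure of Adams' condition

Let $N$ be an $E_*E$-comodule which is finitely generated projective over $E_*$. Let $f:N\to E_*E$ be a comodule map.

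The coaction $N\to E_*E\otimes_{E_*}N$ is split injective over $E_*$. Writing $N$ as a summand of a free module, we obtain an $E_*$-split embedding of comodules $N\to E_*X^0$, with $X^0$ a wedge of suspensions of $E$. Its cokernel is projective over $E_*$, so it embeds in the same way in some $E_*X^1$.

The map $f$ extends to a comodule map $E_*X^0\to E_*E$, since its target is cofree and the embedding is $E_*$-split. Since $E_*X^0$ is projective, the comodule maps from it to the cofree comodules $E_*X^1$ and $E_*E$ are induced by maps of spectra $X^0\to X^1$ and $X^0\to E$.

The splittings give

$$K\otimes_{E_*}N=\ker(K_*X^0\to K_*X^1).$$

By naturality, this submodule is invariant under $a,b$. It is admissible by (3.4), and it is finitely generated projective over $K$. Lemma 2.1 shows that $a(K\otimes N)\subseteq p(K\otimes N)$.

The map $K\otimes f$ is the restriction of $K_*X^0\to K_*E$, so it commutes with $a$. Its image therefore lies in

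$$\{\xi\in K_*E:\ a\xi\in pK_*E\}.$$

By (3.4) this is a proper submodule, and it does not depend on $N$ or $f$. So the images of all such maps $f$ do not generate $E_*E$. If $E$ were a filtered colimit of spectra $P_i\in\mathcal P_E$, the images of the $E_*P_i$ would generate. This proves Theorem A(1).

The argument applies verbatim with $(\mathcal S,E,U)$ replaced by $(D(R),B,\mathrm{id})$. This proves Theorem A(3), which does not depend on Barkan's theorem. ∎

## 4. Associative rings: Theorem A(2) and Theorem D

The following construction combines the James construction with a spectral version of Pimsner's Toeplitz algebras [Pi].

**Lemma 4.1.** *Given maps of spectra $S\to Z$ and $\pi:X\wedge Y\to Z$, there is an $\mathbb E_1$-ring $J=J(\pi)$ with maps $i_X:X\to J$ and $i_Y:Y\to J$, and a unit-preserving map $\iota:Z\to J$, such that $i_X\cdot i_Y=\iota\pi$. It has the following properties for any ring spectrum $F$ with a unit-preserving map $Z\to F$.*

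1. *The map $Z\to F$ extends to a map of spectra $J\to F$.*
2. *If $F_*X$, $F_*Y$ and $F_*Z$ are projective, then so is $F_*J$.*
3. *If $X,Y,Z\in\mathcal P_F$, then $J\in\mathcal L_F$.*

*Proof.* Work in increasingly filtered spectra, with $S$ in filtration 0 and $X,Y,Z/S$ in filtration 1. Take the free $\mathbb E_1$-algebra on the pointed object $S\to Z\vee X\vee Y$. Attach an $\mathbb E_1$-cell in filtration 2 to kill the map $i_X\cdot i_Y-\iota\pi$ from $X\wedge Y$. Call the result $J=\operatorname{colim}J_n$.

Put $V=X\vee Y\vee Z/S$. Passage to the associated graded is symmetric monoidal and preserves colimits. So $\mathcal G=\operatorname{gr}J$ is obtained from the tensor algebra $T(V)$ by attaching a cell to kill the summand $X\wedge Y$.

Let $\mathcal M$ be the monomial quotient of $T(V)$, that is, the wedge of those words in $X,Y,Z/S$ which do not contain $XY$. It is a strictly associative algebra in a point-set model. There is an algebra map $\mathcal G\to\mathcal M$, and we claim that it is an equivalence.

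The augmentation ideal of a pushout of augmented $\mathbb E_1$-algebras is the pushout of the induced augmentation ideals. This is because it is a base change of the $\mathbb E_1$-cotangent complex [L, §7.3.5]. The augmentation ideal of $T(V)$ is $T(V)\wedge V$. Hence for $n\ge1$ there are cofibre sequences

$$\mathcal G_{n-2}\wedge X\wedge Y\to\mathcal G_{n-1}\wedge V\to\mathcal G_n .$$

Assume the claim in weights below $n$. The first map is then the inclusion of the words ending in $XY$. The remaining words form exactly $\mathcal M_n$. This proves the claim by induction.

Thus $J_1=Z\vee X\vee Y$ and $J_n/J_{n-1}=\mathcal M_n$. The corresponding words in $X,Y,Z$ map to $J_n$ by multiplication, lifting their projections to $\mathcal M_n$.

A unit-preserving map $Z\to F$ gives an $F$-linear section of $F\wedge Z\to F\wedge Z/S$. Hence it gives one of $F\wedge J_n\to F\wedge\mathcal M_n$. So the attaching maps $\Sigma^{-1}\mathcal M_n\to J_{n-1}$ vanish after smashing with $F$. It follows that maps $J_{n-1}\to F$ extend to $J_n$, and that $F_*J_n\cong F_*J_{n-1}\oplus F_*\mathcal M_n$. This gives (1)–(3). ∎

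**Lemma 4.2.** *Let $E$ be a commutative ring spectrum. Let $F$ be a ring spectrum with $E_*F$ flat, and suppose there is a unit-preserving map of spectra $F\to E$. Then $\mathcal P_F\subseteq\mathcal P_E$, and every $F_*$-surjection in $\mathcal P_F$ is an $E_*$-surjection.*

*Proof.* The $E$-module $E$ is a retract of $E\wedge F$. For $P\in\mathcal P_F$, it follows that $E_*P$ is a retract of $E_*(F\wedge P)$, which is flat. The Künneth map $E_*DP\otimes_{E_*}E_*P\to E_*(DP\wedge P)$ is therefore bijective. The coevaluation now supplies a finite dual basis of $E_*P$, so $P\in\mathcal P_E$.

If $q$ is an $F_*$-surjection in $\mathcal P_F$, then $F\wedge q$ has a section. So $E_*(F\wedge q)$ is surjective, and so is its retract $E_*q$. ∎

**Proof of Theorem A(2).** Let $(E,\mu,\eta)$ be the ring of Theorem A(1). Put $J=J(\mu)$, with $X=Y=Z=E$.

A basis of $E_*E$ gives a wedge of spheres $N$ and a map $\gamma:N\to E\wedge E$ such that $(\mu\wedge1)(1\wedge\gamma):E\wedge N\to E\wedge E$ is an equivalence. Choose $\kappa:E\to E\wedge N$ with

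$$(\mu\wedge1)(1\wedge\gamma)\kappa=\eta\wedge1 .$$

Extend $(i_X\wedge1)\kappa$ and $(i_Y\wedge1)\gamma$ to left $J$-module maps

$$J\wedge E\to J\wedge N\to J\wedge E .$$

Since $i_X\cdot i_Y=\iota\mu$, the composite is the identity. So $J_*E$ is projective. Lemma 4.1(2) with $F=J$ shows that $J_*J$ is projective.

Lemma 4.1 with $F=E$ shows that $E$ is a retract of $J$ and that $E_*J$ is projective. By Lemma 4.2, $\mathcal L_J\subseteq\mathcal L_E$. If $J$ were of Adams type, its retract $E$ would lie in $\mathcal L_E$, a contradiction. ∎

**Proof of Theorem D.** For a finite spectrum $P$, let $J_P=J(\mathrm{ev}:P\wedge DP\to S)$. The maps $i_P$ and $(i_{DP}\wedge1)\circ\mathrm{coev}$ extend to module maps

$$J_P\wedge P\to J_P\to J_P\wedge P .$$

Their composite is the identity, by a triangle identity. So $P\in\mathcal P_F$ for every ring $F$ receiving a ring map from $J_P$.

(1) Let $q:P\to P'$ be an $E_*$-surjection in $\mathcal P_E$, with cofibre map $\delta:P'\to P''$. Then $P''\in\mathcal P_E$ and $E\wedge\delta=0$. Let $S\to Z_q$ be the cofibre of the adjoint map $P'\wedge DP''\to S$. Then $Z_q\in\mathcal P_E$, and there is a unit-preserving map $Z_q\to E$. Let $J_q=J(0\to Z_q)$, with $X=Y=0$. By construction $J_q\wedge\delta=0$.

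Up to homotopy there are only countably many $P\in\mathcal P_E$ and countably many $q$. Let $E'$ be the infinite smash product of all these $J_P$ and $J_q$. It is an $\mathbb E_1$-ring. Every $P\in\mathcal P_E$ lies in $\mathcal P_{E'}$, and every $q$ is $E'_*$-surjective.

By Lemma 4.1, each factor lies in $\mathcal L_E$ and has a unit-preserving map to $E$. So $E'\in\mathcal L_E$. Multiplying these maps and using the Milnor sequence gives a unit-preserving map $E'\to E$. Lemma 4.2 supplies the remaining assertions.

(2) Let $\mathcal O$ be the smash product of the $J_P$ over all finite $P$. By Lemma 4.1(1) with $F=S$, its unit is split. For an $\mathbb E_1$-ring $E$, every finite spectrum lies in $\mathcal P_{E\wedge\mathcal O}$. So $E\wedge\mathcal O$ is of Adams type. The retracts of spectra $E\wedge X$ are the same as the retracts of spectra $E\wedge\mathcal O\wedge X$. These classes determine the respective Adams resolutions. ∎

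## 5. The connective case: Theorem B

In this section $E$ is connective and commutative, and $B=\pi_0E$.

**Lemma 5.1.** *Let $Y'\to Y\to Y''$ be a cofibre sequence with $Y',Y''\in\mathcal L_E$. Suppose that $Y''$ is bounded below, $H_*(Y'';B)$ is flat over $B$, and $E_*Y\to H_*(Y'';B)$ is surjective. Then $Y\in\mathcal L_E$.*

*Proof.* By flatness, the Atiyah–Hirzebruch spectral sequence for $E_*Y''$ has $E^2=H_*(Y'';B)\otimes_BE_*$. It is generated over $E_*$ by permanent cycles represented by classes from $E_*Y$. The filtration is finite in each degree, so $E_*Y\to E_*Y''$ is surjective.

Write $Y''$ as a filtered colimit of objects of $\mathcal P_E$ and pull back. This reduces us to the case $Y''\in\mathcal P_E$.

Write $Y'=\operatorname{colim}P_j$ with $P_j\in\mathcal P_E$. The connecting map $\Sigma^{-1}Y''\to Y'$ is zero on $E_*$, and it factors through some $P_j$. Since $E_*Y''$ is finitely generated, we may choose $j$ so that $\Sigma^{-1}Y''\to P_j$ is already zero on $E_*$. The cofibres of the maps to all later stages lie in $\mathcal P_E$, and their colimit is $Y$. ∎

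**Lemma 5.2.** *Let $SA$ be the Moore spectrum of an abelian group $A$. If $H_*(SA;B)$ is flat over $B$, then $SA\in\mathcal L_E$.*

*Proof.* The hypothesis says that $B\otimes A$ and $\operatorname{Tor}(B,A)$ are flat. We first treat three special cases.

*$A$ torsion free.* For finite $X$ we have $[X,SA]=[X,S]\otimes A$. So every map $X\to SA$ factors through a finite wedge of spheres.

*$A=\mathbb Z/n$.* The module $B/n$ is flat and finitely presented, so $nB$ is generated by an idempotent. Thus $E_*$ is a product of a ring in which $n$ is a unit and a ring in which $n=0$. Hence $S/n\in\mathcal P_E$.

*$A=\mathbb Z/p^\infty$.* Let $I\subseteq B$ be the ideal of $p$-power torsion. The flat module $B\otimes A$ is $p$-divisible, so it is killed by $I$. It is then flat over $B/I$, hence $p$-torsion free, hence zero. So $B\to B[1/p]$ is surjective, and $p^jB=p^{j+1}B$ for large $j$. This ideal is then generated by an idempotent. As in the previous case, $S/p^j\in\mathcal P_E$ for large $j$, and $SA$ is their colimit.

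In general, Kulikov's theorem on basic subgroups [F, Chapter VI] gives pure inclusions $A_0\subseteq A_{\rm tors}\subseteq A$. Here $A_0$ is a sum of finite cyclic groups and $A_{\rm tors}/A_0$ is a sum of groups $\mathbb Z/p^\infty$.

Pure exact sequences are filtered colimits of split ones. So $B\otimes-$ and $\operatorname{Tor}(B,-)$ carry them to pure exact sequences of $B$-modules. All the subquotients above therefore satisfy the hypothesis.

For a Moore spectrum, the Atiyah–Hirzebruch spectral sequence has only two adjacent columns. So its $E$-homology surjects onto its homology with coefficients in $B$. Two applications of Lemma 5.1 finish the proof. ∎

**Proof of Theorem B.** Since $E_*Y$ is flat, $M_*\otimes_{E_*}E_*Y\to M_*Y$ is bijective for every $E$-module spectrum $M$. For $M=Z\wedge E$ this holds because both sides are homology theories in $Z$. The general case follows from the split coequalizer $M\wedge E\wedge E\rightrightarrows M\wedge E\to M$. Taking $M=HB$, we find that $H_*(Y;B)$ is flat and that $E_*Y\to H_*(Y;B)$ is surjective.

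Choose a homology decomposition $Y=\operatorname{colim}Y_n$. Thus $Y_n=0$ for $n\ll0$, the integral homology of $Y_n$ maps isomorphically to $H_{\le n}Y$, and $Y_n/Y_{n-1}=\Sigma^nS(H_nY)$.

Every complex of abelian groups is quasi-isomorphic to its homology. Hence $Y_{n-1}\to Y_n\to Y$ become split monomorphisms of modules after smashing with $H\mathbb Z$. So $H_*(Y_n/Y_{n-1};B)$ is a summand of $H_*(Y;B)$ and is flat. By Lemma 5.2, $Y_n/Y_{n-1}\in\mathcal L_E$.

We claim that $E_*Y_n\to H_*(Y_n;B)$ is surjective. Let $\xi\in H_j(Y_n;B)$. We may assume $j\le n+1$, since the higher groups vanish. Lift the image of $\xi$ in $H_j(Y;B)$ to $\tilde\xi\in E_jY$.

The spectrum $Y/Y_n$ is $n$-connected, so $E_j(Y/Y_n)=H_j(Y/Y_n;B)$. The image of $\tilde\xi$ in this group is zero. Hence $\tilde\xi$ lifts to $E_jY_n$. This lift maps to $\xi$, because $H_j(Y_n;B)\to H_j(Y;B)$ is injective. This proves the claim.

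Consequently $E_*Y_n\to H_*(Y_n/Y_{n-1};B)$ is surjective. By Lemma 5.1 and induction, every $Y_n$ lies in $\mathcal L_E$. Hence so does $Y$. ∎

## 6. No commutative replacement at the prime 2: Theorem C

### 6.1. Strickland's obstruction

Let $L$ be an even $\mathbb E_\infty$-algebra over $MU$, and let $x_1$ generate $MU_2$. Let $f\in L_0$ be a non-zero-divisor, and let $\beta:L/f\to\Sigma L$ be the boundary map. We work in the homotopy category of $L$-modules, with twist map $\tau$. We use the following results of Strickland [St, §3].

- $L/f$ has a unital product $\mu$, and all such products are associative.
- We have $\mu\tau-\mu=c\circ(\beta\wedge\beta)$ for some $c\in L_2/f$. The class $\bar c(f)$ of $c$ in $L_2/(2,f)$ is independent of $\mu$. It vanishes if and only if $L/f$ has a commutative product.
- The class $\bar c(f)$ is the reduction of a power operation $\tilde P(f)\in L_2/2$.

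In degree zero, $\tilde P$ is given by the total square $f^2+\tilde P(f)\epsilon\in L^0(\mathbb{RP}^2)=L_0\oplus(L_2/2)\epsilon$. The total square is multiplicative. Its failure to be additive is governed by the transfer of $1$, which is $2+x_1\epsilon$. Thus

$$\tilde P(fg)=f^2\tilde P(g)+g^2\tilde P(f),\qquad \tilde P(f+g)=\tilde P(f)+\tilde P(g)+x_1fg .\tag{6.1}$$

In particular, $\tilde P(2)=x_1$ and $\tilde P(4g)=0$.

The next lemma is [St, Proposition 3.15(c)], in a form that also covers rings up to phantoms.

**Lemma 6.1.** *Let $E'$ be a commutative multiplicative homology theory. If $f\cdot1=0$ in $E'_*L$, then $\tilde P(f)\cdot1\in2E'_*L$.*

*Proof.* For perfect $L$-modules $N$, put $h^*(N)=E'_{-*}(\operatorname{Hom}_L(N,L))$. This is a cohomology theory with commutative external products.

Since $f\cdot 1=0$, the module $h^*(L/f)$ is free on $\beta$ and a class $\phi$ extending $1$. So $h^*(L/f\wedge_LL/f)$ is free on their four external products. Unitality gives

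$$\mu^*\phi=\phi\times\phi+s\,\beta\times\beta$$

for some $s\in E'_*L$. The twist fixes $\phi\times\phi$ and negates $\beta\times\beta$. Hence $c\cdot1=\pm2s$. ∎

### 6.2. The example

Let $M=MUP$ be periodic complex bordism, so $M_*=MU_*[u^{\pm1}]$ with $|u|=2$. Put $z=x_1u^{-1}\in M_0$. Let $L=M\wedge\Sigma^\infty_+\mathbb Z$, so $L_*=M_*[t^{\pm1}]$ with $|t|=0$. Define

$$f=z^5-4t,\qquad g=f+2z^2 .$$

These are coprime in the factorial ring $L_*$, so they form a regular sequence. By (6.1),

$$\tilde P(2z^2)=uz^5,\qquad \tilde P(f)=z^8\tilde P(z),\qquad \tilde P(g)=z^8\tilde P(z)+uz^5 .$$

Since $(2,f)=(2,g)=(2,z^5)$, both $L/f$ and $L/g$ have commutative products. So $E=L/f\wedge_LL/g$ is a commutative ring spectrum, with

$$E_*=M_*[t^{\pm1}]/(2z^2,\ z^5-4t).$$

Here $8=0$ and $z^7=0$. The quotient by the nilpotent ideal $(2,z)$ is a domain, so $E_*$ has no nontrivial idempotents. We also have

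$$\operatorname{Ann}_{E_*}(2)\subseteq(4,z^2).\tag{6.2}$$

Indeed, suppose $2s=2z^2s'+fs''$ in $L_*$. Then $2$ divides $s''$, so $s\in(z^2,f)=(4,z^2)$.

Suppose that $E'$ is a commutative replacement of $E$.

*Step 1: $2z^2\cdot1=0$ in $E'_*M$.* Let $X$ be the 4-skeleton of an even cell structure of finite type on $MU$. Lift $2x_1^2\in\pi_4MU$ to $\alpha:S^4\to X$. The module $E_*X$ is free and injects into $E_*MU=E_*[b_1,b_2,\dots]$. There the Hurewicz image of $\alpha$ is

$$2(x_1\pm2b_1)^2=2x_1^2\pm8x_1b_1+8b_1^2=0 .$$

So the cofibre $C\alpha$ lies in $\mathcal P_E$, and $C\alpha\to S^5$ is $E_*$-surjective. By (R2) it is $E'_*$-surjective. Thus $E'_*\alpha=0$, which proves the claim.

*Step 2: passage to a finite spectrum.* Apply Lemma 6.1 to $2z^2\in M_0$. It gives $z^5\cdot1\in2E'_*M$. By (R1), this relation already holds at a finite stage. That is, there are $Y\in\mathcal P_E$, a factorization $S\xrightarrow{e}Y\to E'$ of the unit, and $\xi\in M_0Y$ with

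$$2\xi=z^5e .$$

The dual map $DY\to S$ is $E'_*$-surjective, hence $E_*$-surjective by (R2). So there is a map $r:Y\to E$ with $re=1$.

*Step 3: the contradiction.* In $E_*Y$ we have $2(\xi-2te)=0$. This module is projective, so (6.2) gives

$$\xi-2te\in(4,z^2)E_*Y .$$

Put $\bar M=M/4\wedge_MM/z^2$ and $\bar L=\bar M\wedge_ML$. These are ring spectra, and $\bar L_*=L_*/(4,z^2)$. Both $f$ and $g$ vanish in $\bar L_*$. Multiplying the resulting maps from $L/f$ and $L/g$ gives a unit-preserving $L$-module map $E\to\bar L$. Therefore

$$\xi=2te\quad\text{in}\quad\bar L_*Y=(\bar M_*Y)[t^{\pm1}].$$

Both $\xi$ and $e$ come from $\bar M_*Y$. Comparing coefficients of $t$ gives $2e=0$.

The composite $Y\xrightarrow{r}E\to\bar L$ induces a homomorphism $\bar L_*Y\to\bar L_*$ sending $e$ to $1$. So $2=0$ in $L_*/(4,z^2)$, which is false. This proves Theorem C. ∎
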